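\documentclass[11pt,oneside]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{setting}{Setting}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\vol}{vol}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\title{On full-rank arithmetic progressions in self-affine tilings:\\
a proof without overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagai, Akiyama and Lee determined which self-similar tilings of $\R^d$ contain a
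full-rank infinite arithmetic progression. We give a short, direct proof of their
theorem. It uses no coincidence criterion, no Meyer property and no rigidity
theorem for return vectors. The same proof applies to every self-affine tiling:
such a progression exists if and only if the tiling is limit-periodic, and this
happens if and only if the dynamical spectrum is pure discrete and the
characteristic polynomial of the expansion map has integer coefficients.
\end{abstract}

\section{Introduction}

A crystallographic tiling of $\R^d$ repeats all of its tiles along a single
lattice. A non-periodic tiling may still repeat \emph{one} tile along a lattice,
and it is then said to admit a full-rank infinite arithmetic progression. It may
even repeat almost every tile, along a lattice that depends on the tile, and it is
then called limit-periodic. The chair tilings are the standard example. These are
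two geometric notions of order. A third notion, pure discrete dynamical spectrum,
is analytic, and matters for quasicrystals because it is equivalent to pure point
diffraction \cite{BL}.

Nagai, Akiyama and Lee \cite[Theorem 5.1]{NAL} compared these notions for
self-similar tilings. If the expansion factor is irrational, no full-rank infinite
arithmetic progression occurs. If it is rational, the three notions coincide. This
is a geometric counterpart of Dekking's theorem on substitutions of constant
length \cite{Dek}, and of its extension to lattice substitutions
\cite[Theorem 5.12]{LMS}.

The proof in \cite{NAL} goes through the theory of coincidences. It obtains pure
discrete spectrum from the overlap criterion \cite{Sol97,LMS}. For the converse it
uses Lee's theorem on algebraic coincidence \cite{Lee}, which rests on the overlap
criterion and on the Meyer property of substitution tilings with pure discrete
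spectrum \cite{LS}. The lattice comes either from a digit construction or from
Kenyon's theorem on return vectors \cite[Theorem 5.1]{Sol07}. Limit-periodicity
needs a further series of volume estimates for overlaps.

In this article we prove the theorem without any of these tools. From tiling
theory we take only the minimality and unique ergodicity of the tiling dynamical
system. These facts and the notation are recalled in Section \ref{sec_notation}.

The two implications are proved in Section \ref{sec_main}. First, the lattice $L$
of a progression can be made invariant under the expansion map $Q$. Then $Q$ is an
ergodic endomorphism of the torus $\R^d/L$, so almost every orbit enters the
progression. This one fact gives both limit-periodicity and pure discrete spectrum
(Theorem \ref{thm_forward}). Conversely, suppose that the spectrum is pure
discrete. Then translation by $Q^nx$ tends to the identity on $L^2$ for each
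return vector $x$. If the characteristic polynomial of $Q$ is integral, the return
vectors lie in a lattice (Proposition \ref{prop_lattice}), and finitely many of
them suffice to detect a progression (Theorem \ref{thm_backward}).

Nothing in this argument requires $Q$ to be a dilation, or even diagonalizable. In
Section \ref{sec_conclusion} we therefore obtain a characterization for all
self-affine tilings (Theorem \ref{thm_affine}), which answers two questions from
\cite[Section 6]{NAL}. The theorem of Nagai, Akiyama and Lee is its special case
$Q=\lambda I$ (Theorem \ref{thm_similar}). Section \ref{sec_questions} describes
what the method leaves open.

Several ingredients are due to others, although we prove them here. Lemma
\ref{lem_eigenvalue} is Solomyak's necessary condition for eigenvalues
\cite[Theorem 4.3]{Sol97}, which extends a result of Host \cite{Host}. Our proof
is his, with the invariance of the measure under the substitution in place of
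frequency estimates. Combining this condition with pure discrete spectrum is also
an idea of \cite{Sol97,LMS}. Lemma \ref{lem_G} and the recurrence argument in
Proposition \ref{prop_lattice} are classical; see \cite[Section 4]{Sol07}. The
reduction to finitely many vectors in Lemma \ref{lem_finite} is adapted from
\cite[Section 3]{Lee}. Ergodicity of the map induced by the expansion on an
equicontinuous factor appears in \cite{BK}, and deducing discrete spectrum from
periodic approximation goes back to \cite{JK}.

\section{Notation and known results}\label{sec_notation}

We write $B_R$ for the closed ball of radius $R$ about the origin. A
\emph{lattice} is a discrete subgroup of $\R^d$ that spans $\R^d$. Our definitions
agree with those of \cite{NAL}.

\subsection{Tilings and substitutions}

A \emph{tile} $T$ is a non-empty compact set $\supp T\subset\R^d$ that equals the
closure of its interior $\Int T$; it may carry a label. A \emph{patch} $\calP$ is
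a set of tiles with pairwise disjoint interiors, and $\supp\calP$ is the closure
of their union. Since a tile is the closure of its interior,
\begin{equation}\label{eq_interior}
\text{the interior of a tile in a patch meets no other tile of that patch.}
\end{equation}
A \emph{tiling} is a patch with support $\R^d$. Let $\calP\sqcap K$ be the set of
tiles of $\calP$ that meet $K$. A tiling $\calT$ has \emph{finite local
complexity} (FLC) if, for each compact $K$, the patches $\calT\sqcap(K+x)$,
$x\in\R^d$, form finitely many translation classes. It is \emph{repetitive} if
$\{z\mid\calP+z\subset\calT\}$ is relatively dense for each finite
$\calP\subset\calT$.

Let $Q$ be a linear map of $\R^d$ whose eigenvalues all have modulus greater than
$1$. A \emph{substitution} $\omega$ with expansion map $Q$ assigns to each of
finitely many proto-tiles $P$ a patch $\omega(P)$ of translates of proto-tiles,
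with support $Q\supp P$. It extends to translates by $\omega(P+x)=\omega(P)+Qx$,
and to patches tile by tile. It is \emph{primitive} if, for some $n$, every
$\omega^n(P)$ contains a translate of every proto-tile. A repetitive FLC tiling
with $\omega(\calT)=\calT$ is called \emph{self-affine}. If $Q=\lambda I$ with
$\lambda>1$, it is called \emph{self-similar}, with \emph{expansion factor}
$\lambda$.

\begin{setting}\label{setting}
Throughout, $\calT$ is a self-affine tiling of $\R^d$ for a primitive substitution
$\omega$ with expansion map $Q$.
\end{setting}

Note that a bounded set meets only finitely many tiles of $\calT$. The \emph{hull}
$X$ is the closure of $\{\calT-x\mid x\in\R^d\}$ in the local matching metric. In
this metric, two tilings are $\e$-close when, after translations of length at most
$\e$, they have the same tiles meeting $B_{1/\e}$.

\begin{thm}[\cite{Sol97,LMS}]\label{thm_ue}
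The space $X$ is compact, and the translation action of $\R^d$ on $X$ is
continuous and minimal. It has exactly one invariant Borel probability measure
$\mu$.
\end{thm}

By minimality, non-empty open sets have positive measure. By unique ergodicity,
\begin{equation}\label{eq_mean}
\int_X g\,d\mu=\lim_{R\to\infty}\frac{1}{\vol B_R}\int_{B_R}g(\calT-y)\,dy
\qquad(g\in C(X)).
\end{equation}
The substitution is a continuous map $X\to X$ with
$\omega(\calS-x)=\omega(\calS)-Qx$. The image of $\mu$ under $\omega$ is therefore
translation invariant, and so \emph{$\omega$ preserves $\mu$}.

Put $(U_xf)(\calS)=f(\calS-x)$. This is a strongly continuous unitary
representation of $\R^d$ on $L^2(\mu)$. A non-zero $f$ is an \emph{eigenfunction}
with \emph{eigenvalue} $\alpha\in\R^d$ if $U_xf=e^{2\pi i\langle x,\alpha\rangle}f$
for all $x$. By ergodicity, $|f|$ is then constant almost everywhere. We say that
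$\calT$ has \emph{pure discrete dynamical spectrum} if the eigenfunctions span a
dense subspace of $L^2(\mu)$.

\begin{lem}\label{lem_shared}
Let $f\in C(X)$ and let $T$ be a tile with $0\in\Int T$. Then
$f(\omega^n\calS)-f(\omega^n\calS')\to0$ as $n\to\infty$, uniformly over all
$\calS,\calS'\in X$ that contain $T$.
\end{lem}
\begin{proof}
Both $\omega^n\calS$ and $\omega^n\calS'$ contain $\omega^n(T)$, whose support
$Q^n\supp T$ covers any given ball once $n$ is large. The claim follows because
$f$ is uniformly continuous.
\end{proof}

A \emph{return vector} is an $x$ such that $T$ and $T+x$ belong to $\calT$ for
some tile $T$. Let $G$ be the group generated by the return vectors.

\begin{lem}\label{lem_G}
The group $G$ is finitely generated, spans $\R^d$, and satisfies $QG\subset G$.
\end{lem}
\begin{proof}
Mark a point in each proto-tile, and the corresponding point in each of its
translates. By FLC, only finitely many vectors join the marks of two touching
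tiles of $\calT$. Since $\R^d$ is connected, any two tiles are linked by a finite
chain of touching tiles. So $G$ is a subgroup of a finitely generated abelian
group, and is finitely generated. It spans $\R^d$ by repetitivity. If
$T,T+x\in\calT$ and $S\in\omega(T)$, then $S,S+Qx\in\calT$. Hence $QG\subset G$.
\end{proof}

\subsection{Arithmetic progressions and limit-periodicity}

A patch $\calP$ has \emph{zero density} if $\vol(A_k\cap\supp\calP)/\vol A_k\to0$
for every van Hove sequence $(A_k)$. We need only one property of van Hove
sequences, of which expanding balls are an example. Along any of them, the
averages of a bounded measurable function with a lattice of periods $L$ converge
to its integral for the Haar probability measure $m$ on $\R^d/L$.

\begin{defi}
The tiling $\calT$ \emph{admits a full-rank infinite arithmetic progression} if
$T+L=\{T+x\mid x\in L\}\subset\calT$ for some tile $T$ and some lattice $L$. It is
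\emph{limit-periodic} if there are lattices $L_0\supset L_1\supset\cdots$ and a
patch $\calP\subset\calT$ of zero density such that each
$T\in\calT\setminus\calP$ satisfies $T+L_n\subset\calT$ for some $n$.
\end{defi}

Allowing a non-empty finite patch in place of the single tile $T$, as in
\cite{NAL}, does not change the first notion. We also recall a textbook fact.

\begin{thm}[{\cite[Corollary 1.10.1 and Theorem 1.5]{Wal}}]\label{thm_torus}
Let $L$ be a lattice and $M$ an invertible linear map with $ML\subset L$. If no
eigenvalue of $M$ is a root of unity, then the induced endomorphism of $\R^d/L$
preserves $m$ and is ergodic. In particular, almost every orbit enters any given
set of positive measure.
\end{thm}

\section{Full-rank arithmetic progressions and the spectrum}\label{sec_main}

\subsection{A progression implies limit-periodicity and pure discrete spectrum}

We first replace the lattice of a progression by one that is invariant under $Q$.

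\begin{lem}\label{lem_invariant}
Suppose that $T_0+\Lambda\subset\calT$ for a lattice $\Lambda$. Then there is a
lattice $L\subset\Lambda$ with $QL\subset L$. In particular, the characteristic
polynomial of $Q$ has integer coefficients.
\end{lem}
\begin{proof}
Take a compact $K\supset\supp T_0$ with $K+\Lambda=\R^d$. The patches
$(\calT-v)\sqcap K$, $v\in\Lambda$, all contain $T_0$. They form finitely many
translation classes by FLC, and a finite patch has only finitely many translates
that contain $T_0$. So there are finitely many such patches. Every tile of $\calT$
is a $\Lambda$-translate of a tile in one of them. Hence the tiles of $\calT$ fall
into finitely many classes modulo $\Lambda$, say $N$.

Let $n\geq0$, $v\in\Lambda$ and $S\in\omega^n(T_0)$. The $N+1$ tiles
$S+jQ^nv\in\omega^n(T_0+jv)$, $0\leq j\leq N$, belong to $\calT$, so two of them
lie in the same class. Thus $jQ^nv\in\Lambda$ for some $1\leq j\leq N$, and so
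$N!\,Q^n\Lambda\subset\Lambda$. The group $L$ generated by the sets
$N!\,Q^n\Lambda$, $n\geq0$, satisfies $N!\,\Lambda\subset L\subset\Lambda$ and
$QL\subset L$. In a basis of $L$, the matrix of $Q$ has integer entries.
\end{proof}

\begin{thm}\label{thm_forward}
If $\calT$ admits a full-rank infinite arithmetic progression, then $\calT$ is
limit-periodic and has pure discrete dynamical spectrum.
\end{thm}
\begin{proof}
By Lemma \ref{lem_invariant} we may assume that $T_0+L\subset\calT$ and
$QL\subset L$. Put $L_n=Q^nL$ and
\[
W_n=\bigcup_{j=0}^nQ^{-j}(\Int T_0+L).
\]
These sets are open, $L$-periodic and increasing. Theorem \ref{thm_torus} gives
$m(W_n)\to1$.

\smallskip\noindent\emph{Limit-periodicity.}
For each $j\geq0$, the patch $\omega^j(T_0+L)=\omega^j(T_0)+L_j$ is an
$L_j$-periodic part of $\calT$ with support $Q^j(\supp T_0+L)$. Let $\calP$
consist of the tiles of $\calT$ that lie in none of these patches. By
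\eqref{eq_interior}, their interiors miss
$Q^nW_n=\bigcup_{j=0}^nQ^j(\Int T_0+L)$. This set is open, so $\supp\calP$ misses
it too. It is also $L_n$-periodic, with density $m(W_n)\to1$. Hence $\calP$ has
zero density, and $\calT$ is limit-periodic.

\smallskip\noindent\emph{The spectrum.}
Fix $f\in C(X)$ and set
\[
h_n(y)=\sup_{x,x'\in L}
\bigl|f(\calT-Q^n(y+x))-f(\calT-Q^n(y+x'))\bigr|^2 .
\]
These functions are measurable, $L$-periodic and uniformly bounded. For almost
every $y$ there are $j\geq0$ and $v\in L$ with $Q^jy\in\Int T_0+v$. Then all the
tilings $\calT-Q^j(y+x)$, $x\in L$, contain the tile $T_0+v-Q^jy$, which has the
origin in its interior. Applying $\omega^{n-j}$ and Lemma \ref{lem_shared}, we get
$h_n(y)\to0$. By bounded convergence, $\delta_n:=\int h_n\,dm\to0$. For every
$x\in L$, the $\omega$-invariance of $\mu$ and \eqref{eq_mean} give
\[
\|U_{Q^nx}f-f\|_2^2
=\int_X\bigl|f(\omega^n(\calS-x))-f(\omega^n\calS)\bigr|^2\,d\mu(\calS)
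\leq\delta_n .
\]

Let $f_n$ be the unique element of least norm in the closed convex hull of
$\{U_zf\mid z\in L_n\}$. Then $\|f_n-f\|_2^2\leq\delta_n$, and by uniqueness $f_n$
is fixed by $L_n$. On the subspace of $L_n$-fixed vectors, $U$ is a representation
of the torus $\R^d/L_n$, so Fourier expansion writes $f_n$ as a sum of
eigenfunctions. Thus the closed span of the eigenfunctions contains $C(X)$, and
equals $L^2(\mu)$.
\end{proof}

\subsection{Pure discrete spectrum and an integrality condition imply a
progression}

We begin with Solomyak's condition on eigenvalues.

\begin{lem}\label{lem_eigenvalue}
If $\alpha$ is an eigenvalue and $x\in G$, then
$e^{2\pi i\langle Q^nx,\alpha\rangle}\to1$ as $n\to\infty$.
\end{lem}
\begin{proof}
It is enough to treat a return vector $x$. Let $O$ be the set of $\calS\in X$ such
that $\calS$ and $\calS-x$ share a tile with the origin in its interior. This set
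is open and contains a translate of $\calT$, so $\mu(O)>0$. For $f\in L^1(\mu)$
define the seminorm
\[
I_n(f)=\int_O\bigl|f(\omega^n(\calS-x))-f(\omega^n\calS)\bigr|\,d\mu(\calS).
\]
If $f$ is continuous, then $I_n(f)\to0$ by Lemma \ref{lem_shared} and bounded
convergence. Since $\omega$ and the translations preserve $\mu$, we have
$I_n(f)\leq2\|f\|_1$. Hence $I_n(f)\to0$ for every $f\in L^1(\mu)$. For an
eigenfunction $f$ with eigenvalue $\alpha$ and $|f|=1$, we have
$I_n(f)=\mu(O)\,|e^{2\pi i\langle Q^nx,\alpha\rangle}-1|$.
\end{proof}

\begin{prop}\label{prop_lattice}
Suppose that $\calT$ has pure discrete dynamical spectrum and that the
characteristic polynomial $p(t)=\sum_{j=0}^da_jt^j$ of $Q$ has integer
coefficients. Then $G$ is a lattice.
\end{prop}
\begin{proof}
Let $\alpha$ be an eigenvalue and $x\in G$. By Lemma \ref{lem_eigenvalue},
$\langle Q^nx,\alpha\rangle=k_n+\e_n$ with $k_n\in\Z$ and $\e_n\to0$. Since
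$p(Q)=0$, the number $\sum_ja_j\e_{n+j}=-\sum_ja_jk_{n+j}$ is an integer. It tends
to $0$, so it vanishes for all large $n$. For these $n$, the vectors
$w_n=(\e_n,\dots,\e_{n+d-1})$ satisfy $w_{n+1}=Cw_n$, where $C$ is the companion
matrix of $p$. All roots of $p$ have modulus greater than $1$, so
$w_n=C^{-k}w_{n+k}\to0$ as $k\to\infty$. Therefore
\begin{equation}\label{eq_integer}
\langle Q^nx,\alpha\rangle\in\Z\quad\text{for all large }n.
\end{equation}

Next, the eigenvalues span $\R^d$. Otherwise some $v\neq0$ is orthogonal to all of
them, and $U_{tv}$ is the identity for every real $t$. As $\mu$ has full support,
$f(\calT-tv)=f(\calT)$ for all $f\in C(X)$, and so $\calT-tv=\calT$. This is
impossible, because the interior of a tile meets its small translates.

Choose a basis $\alpha_1,\dots,\alpha_d$ of $\R^d$ consisting of eigenvalues, and
apply \eqref{eq_integer} to these and to finitely many generators of $G$. For
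large $n$, the group $Q^nG$ lies in the lattice
$\{y\mid\langle y,\alpha_j\rangle\in\Z\text{ for all }j\}$. So $G$ is discrete,
and it spans $\R^d$ by Lemma \ref{lem_G}.
\end{proof}

The next lemma says that a progression can be detected by a bounded part of $G$
that does not depend on the level $n$.

\begin{lem}\label{lem_finite}
There is an $R>0$ such that, with $F=G\cap B_R$, for every $n\geq0$ and every
$T\in\calT$,
\[
T+Q^nF\subset\calT\quad\Longrightarrow\quad T+Q^nG\subset\calT .
\]
\end{lem}
\begin{proof}
There are finitely many proto-tiles, so by repetitivity we can choose $R$ such
that, for every $S\in\calT$, the set $\{z\mid S+z\in\calT\}$ meets every closed
ball of radius $R$.

Suppose that $T+Q^nF\subset\calT$, and let $g\in G$. Take $y$ with
$Q^ny\in\Int T$ and a tile $S\in\calT$ containing $y+g$. Choose $z$ with
$S+z\in\calT$ and $|g+z|\leq R$. Then $x=g+z$ lies in $F$. The tile $S-g$ contains
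$y$ and belongs to both $\calT-g$ and $\calT-x$. Hence the patch $\omega^n(S-g)$
covers $Q^ny$ and is contained in both $\calT-Q^ng$ and $\calT-Q^nx$. By
assumption $T\in\calT-Q^nx$, and by \eqref{eq_interior} no other tile of that
tiling contains $Q^ny$. So $T\in\omega^n(S-g)\subset\calT-Q^ng$.
\end{proof}

\begin{thm}\label{thm_backward}
Suppose that $\calT$ has pure discrete dynamical spectrum and that $G$ is a
lattice. Then $T+Q^nG\subset\calT$ for some tile $T$ and some $n\geq0$.
\end{thm}
\begin{proof}
Let $x\in G$. By Lemma \ref{lem_eigenvalue}, $U_{Q^nx}f\to f$ for every
eigenfunction $f$. These span a dense subspace and the operators are unitary, so
\begin{equation}\label{eq_rigid}
\|U_{Q^nx}f-f\|_2\to0\qquad\text{for all }f\in L^2(\mu).
\end{equation}

Since $G$ is a lattice, the set $F$ of Lemma \ref{lem_finite} is finite, and there
is an $r>0$ such that all non-zero elements of $G$ have length at least $2r$. Fix
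$T_0\in\calT$ and consider the open sets
\begin{align*}
A&=\{\calS\in X\mid T_0+u\in\calS\text{ for some }u\text{ with }|u|<r\},\\
A_n&=\{\calS\in X\mid\calS-Q^nx\in A\text{ for all }x\in F\}.
\end{align*}
Applying \eqref{eq_rigid} to the indicator function of $A$, for each $x\in F$, we
get $\mu(A_n)\to\mu(A)>0$. So some $A_n$ is non-empty. Being open, it contains a
translate $\calT-t$. This means that for each $x\in F$ there is a $u_x$ with
$|u_x|<r$ and
\[
T_0+t+u_x+Q^nx\in\calT .
\]
Comparing with $x=0$, we see that $u_x-u_0+Q^nx$ is a return vector. Thus
$u_x-u_0\in G$, and $u_x=u_0$ by the choice of $r$. The tile $T=T_0+t+u_0$
therefore satisfies $T+Q^nF\subset\calT$, and Lemma \ref{lem_finite} completes the
proof.
\end{proof}

\section{The conclusion for self-affine and self-similar tilings}
\label{sec_conclusion}

Putting the two directions together gives the following characterization.

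\begin{thm}\label{thm_affine}
Let $\calT$ be a self-affine tiling as in Setting \ref{setting}. The following
conditions are equivalent:
\begin{enumerate}
\item[(a)] $\calT$ admits a full-rank infinite arithmetic progression;
\item[(b)] $\calT$ is limit-periodic;
\item[(c)] $\calT$ has pure discrete dynamical spectrum, and the characteristic
polynomial of $Q$ has integer coefficients;
\item[(d)] $\calT$ has pure discrete dynamical spectrum, and its return vectors
generate a lattice.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (a) implies (b) and (c) by Lemma \ref{lem_invariant} and Theorem
\ref{thm_forward}. Condition (b) implies (a), because a patch of zero density
cannot be all of $\calT$. Finally, (c) implies (d) by Proposition
\ref{prop_lattice}, and (d) implies (a) by Theorem \ref{thm_backward}.
\end{proof}

\begin{thm}[{Nagai--Akiyama--Lee \cite[Theorem 5.1]{NAL}}]\label{thm_similar}
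Let $\calT$ be a self-similar tiling of $\R^d$ for a primitive FLC substitution
with expansion factor $\lambda$.
\begin{enumerate}
\item For irrational $\lambda$, the tiling $\calT$ admits no full-rank infinite
arithmetic progression.
\item For rational $\lambda$, the number $\lambda$ is an integer, and the
following are equivalent: $\calT$ admits a full-rank infinite arithmetic
progression; $\calT$ is limit-periodic; $\calT$ has pure discrete dynamical
spectrum.
\end{enumerate}
\end{thm}
\begin{proof}
The characteristic polynomial of $Q$ is
$(t-\lambda)^d=t^d-d\lambda t^{d-1}+\cdots$. If $\lambda$ is irrational, this does
not have integer coefficients, and Lemma \ref{lem_invariant} gives the first
statement. By Lemma \ref{lem_G}, multiplication by $\lambda$ maps a non-zero
finitely generated subgroup of $\R^d$ into itself, so $\lambda$ is an algebraic
integer. A rational $\lambda$ is therefore an integer, and the second statement is
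the equivalence of (a), (b) and (c) in Theorem \ref{thm_affine}.
\end{proof}

\begin{rem}
Theorem \ref{thm_affine} also contains the self-affine results
\cite[Theorem 4.7 and Corollary 4.19]{NAL}, and it settles two questions from
\cite[Section 6]{NAL}. First, a progression $T+L\subset\calT$ implies pure
discrete spectrum without the hypothesis $QL\subset L$. Second, if all eigenvalues
of $Q$ are integers, then pure discrete spectrum implies limit-periodicity, as
those authors suspected.
\end{rem}

\begin{ex}
Neither half of condition (c) can be omitted. The Fibonacci tilings have pure
discrete spectrum \cite{BG}, but their expansion factor is irrational. The table
tilings have $Q=2I$, but their spectrum is not pure discrete
\cite[Example 7.3]{Sol97}. Neither family admits a full-rank infinite arithmetic
progression.
\end{ex}

\section{Further questions}\label{sec_questions}

The proof of Theorem \ref{thm_backward} gives no bound for the level $n$ at which
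a progression appears. To decide whether a given substitution satisfies the
conditions of Theorem \ref{thm_affine}, one still uses a coincidence algorithm
such as \cite{AL}. Can the present argument be made quantitative?

We have also used the compactness of $\R^d/L$ in an essential way. The argument
therefore does not address progressions of lower rank, such as the one-dimensional
progressions in \cite[Section 3]{NAL}. It would be interesting to have a
counterpart of Theorem \ref{thm_affine} for them.

\end{document}
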